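\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\lt}{\widetilde{\ell}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\PU}{\mathcal{P}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\CST}{\mathrm{CST}}
\newcommand{\cc}{\mathrm{cc}}

\begin{document}

\title[Level-restricted generalized Kostka polynomials]
{A short proof of the fermionic formula for level-restricted
generalized Kostka polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schilling and Shimozono expressed the level-restricted generalized Kostka
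polynomials as sums over level-restricted rigged configurations. We give a
short proof of their theorem, for all weights and all sequences of
rectangles. It rests on a closed formula for the least level at which a path
is restricted. The formula is a maximum over the ways of choosing one string
from each rigged partition.
\end{abstract}

\maketitle

\section{Introduction}

For a partition $\la$ and a sequence of rectangles $R=(R_1,\dots,R_L)$, the
generalized Kostka polynomial $K_{\la R}(q)$ \cite{KS,SW,Sh} is a graded
version of the multiplicity of the irreducible $sl_n$-module $V^\la$ in
$V^{R_1}\otimes\dots\otimes V^{R_L}$. It enumerates classically restricted
paths by energy \cite{NY,Sh}. Paths are elements of an affine crystal, and
keeping only those with $\eps_0\le\ell$ gives the level-restricted polynomial
$K^\ell_{\la R}(q)$, a $q$-analogue of a fusion coefficient.

Kirillov, Schilling and Shimozono \cite{KSS}, extending \cite{KKR,KR}, proved
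a fermionic formula for $K_{\la R}(q)$ by means of a bijection onto rigged
configurations. Schilling and Shimozono \cite{SS} then determined the image of
the level-restricted paths and so obtained a fermionic formula for
$K^\ell_{\la R}(q)$ (see Theorem~\ref{main}). For $\la$ a rectangle with $n$
rows the image is cut out by a bound on the lengths of the strings, as had
been observed for single boxes in refs.~\cite{Das,DF}. In general the labels
must also obey bounds that depend on an auxiliary tableau. The proof in
\cite[Section 8]{SS} rebuilds this tableau whenever a letter is added or
removed, with three cases in each direction and a further argument for
completed rows. For $n=2$ there is a representation-theoretic treatment (see
\cite{FF}), but we know of no other proof of the general statement. A survey
is given in \cite{Sch2}.

The proof given here carries one integer through the induction instead of a
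tableau. We show that a classically restricted path $b$ of content $\la$
satisfies
\begin{equation}\label{intro}
 \eps_0(b)=\la_1-\la_n+\max\Bigl\{\,i_1-\sum_{k=1}^{n-2}(i_k-i_{k+1})_+
 -\sum_{k=1}^{n-1}y_k\Bigr\},
\end{equation}
where $i_k$ and $y_k$ are the length and colabel of a string, possibly empty,
chosen from the $k$-th rigged partition attached to $b$ (see
Theorem~\ref{level}). The reason is that the bijection breaks into steps that
shorten a single string, and each step changes the maximum by a constant
(Lemma~\ref{local}). The auxiliary tableau is then constructed just once, for
a fixed rigged configuration, by the usual shortest path method for systems of
difference inequalities (Proposition~\ref{criterion}). As in \cite{SS}, we
take the bijection of \cite{KSS} as known. The properties needed are listed in
Theorem~\ref{bij}, and none of them concerns level-restriction. No result of
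\cite{SS} is used.

Several ingredients have precedents. The single steps are the crystal
operators of Schilling \cite{Sch1} with labels and colabels interchanged, as
studied by Salisbury and Scrimshaw \cite{SaS}. Simplifying $R$ by permuting
its rectangles and splitting the first one is a device of \cite{KSS,SS}; we
split into columns where \cite{SS} splits into rows. The concavity argument in
Section~\ref{sec tab} is related to \cite[Lemma 10]{KS} and to its variant in
\cite[Section 3.1]{DS}. Piecewise linear formulas of another kind, which
recover the whole path as a maximum over subconfigurations, are due to Kuniba,
Sakamoto and Yamada \cite{KSY}. To our knowledge \eqref{intro} and
Lemma~\ref{local} are new.

Sections~\ref{sec note} and~\ref{sec path} fix notation and recall paths.
Section~\ref{sec rc} recalls rigged configurations and states the main theorem
together with the two results that imply it. All proofs are in
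Section~\ref{sec proof}.

\section{Notation}\label{sec note}

Fix integers $n\ge2$ and $\ell\ge1$. Throughout, $R=(R_1,\dots,R_L)$ is a
sequence of rectangles, $R_j$ being of width $\mu_j$ and height
$\eta_j\le n$, and $\la=(\la_1,\dots,\la_n)$ is a partition of
$\sum_j\mu_j\eta_j$. Put
\begin{equation*}
 d_k=\la_k-\la_n,\qquad \lt=\ell-d_1,\qquad
 \|R\|=\sum_{i<j}\min\{\mu_i,\mu_j\}\min\{\eta_i,\eta_j\}.
\end{equation*}
We write $\N=\{0,1,2,\dots\}$ and $x_+=\max\{x,0\}$. The truth value of an
assertion $A$ is $\chi(A)\in\{0,1\}$.

\section{Paths}\label{sec path}

\subsection{Crystals of rectangular tableaux}

The column-strict tableaux of shape $R_j$ with entries in $\{1,\dots,n\}$ form
a crystal $\Bc_{R_j}$ of type $A_{n-1}^{(1)}$ \cite{KKMMNN,Sh}. A path is an
element $b=b_L\otimes\dots\otimes b_1$ of
$\Bc_{R_L}\otimes\dots\otimes\Bc_{R_1}$. For $0\le i<n$ let $\eps_i(b)$ and
$\phi_i(b)$ be the number of times that the Kashiwara operators $e_i$ and
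$f_i$ can be applied to $b$. With the tensor convention of \cite{SS},
\begin{equation}\label{tensor}
 \eps_i(b\otimes b')=\eps_i(b')+\bigl(\eps_i(b)-\phi_i(b')\bigr)_+ .
\end{equation}
In the content of a path, $f_i$ trades a letter $i$ for a letter $i+1$ and
$e_i$ does the opposite, letters being read modulo $n$. The difference
$\phi_i-\eps_i$ is the number of letters $i$ minus the number of letters
$i+1$. In particular
\begin{equation}\label{Delta}
 \eps_0(b)-\phi_0(b)=\Delta(b):=
 \#\{\text{letters $1$ in $b$}\}-\#\{\text{letters $n$ in $b$}\}.
\end{equation}
Hence a single column has $\eps_0=1$ if it contains $1$ but not $n$, and
$\eps_0=0$ otherwise.

\subsection{Energy and level-restricted paths}

Let $\sigma_p$ be the local isomorphism, that is, the affine crystal
isomorphism interchanging the factors in positions $p$ and $p+1$, counted from
the right. Let $H_p(b)$ be the number of cells beyond column
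$\max\{\mu_p,\mu_{p+1}\}$ in the plactic product $b_{p+1}b_p$. The energy of
$b$ is
\begin{equation*}
 E(b)=\sum_{1\le i<j\le L}H_i(\sigma_{i+1}\sigma_{i+2}\cdots\sigma_{j-1}b).
\end{equation*}
A path is classically restricted if $\eps_i(b)=0$ for $1\le i<n$. Let
$\PU_{\la R}$ be the set of such paths with content $\la$. Those that also
satisfy $\eps_0(b)\le\ell$ are called restricted of level $\ell$, and
\begin{equation}\label{K}
 K^\ell_{\la R}(q)=\sum_{\substack{b\in\PU_{\la R}\\ \eps_0(b)\le\ell}}q^{E(b)}.
\end{equation}

\section{Rigged configurations}\label{sec rc}

\subsection{Review of definitions}

For a partition $\rho$ let $Q_i(\rho)=\sum_j\min\{i,\rho_j\}$. Consider
partitions $\nu^{(1)},\dots,\nu^{(n-1)}$ of sizes
\begin{equation}\label{size}
 |\nu^{(k)}|=\sum_{j>k}\la_j-\sum_{j=1}^L\mu_j(\eta_j-k)_+,
\end{equation}
and let $\nu^{(0)}$ and $\nu^{(n)}$ be empty. For $1\le k<n$ and $i\in\N$ the
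vacancy numbers are
\begin{equation}\label{vac}
 P_i^{(k)}=Q_i(\nu^{(k-1)})-2Q_i(\nu^{(k)})+Q_i(\nu^{(k+1)})
 +\sum_{j:\,\eta_j=k}\min\{i,\mu_j\}.
\end{equation}
Clearly $P_0^{(k)}=0$, and \eqref{size} gives
\begin{equation}\label{large}
 P_i^{(k)}=\la_k-\la_{k+1}\qquad\text{for all large $i$.}
\end{equation}
A rigged configuration $(\nu,J)\in\RC(\la;R)$ consists of such a sequence
$\nu$ with no negative vacancy number, together with an integer label
$0\le x\le P_i^{(k)}$ on every part $i$ of every $\nu^{(k)}$. The order of the
labels on equal parts is disregarded. A labeled part is a string of length
$i$. Its colabel is $P_i^{(k)}-x$, and it is singular if its colabel is zero.
With $\alpha_i^{(k)}$ the height of the $i$-th column of $\nu^{(k)}$, set
$\cc(\nu)=\sum_{k,i\ge1}\alpha_i^{(k)}(\alpha_i^{(k)}-\alpha_i^{(k+1)})$. The
charge is
\begin{equation*}
 c(\nu,J)=\|R\|-\cc(\nu)-(\text{the sum of all colabels}).
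\end{equation*}

\subsection{Level-restriction}

Suppose $\la_1-\la_n\le\ell$, so that $\lt\ge0$. Let $\CST(\la')$ be the set
of column-strict tableaux $t=(t_{j,k})$ with entries in $\{1,\dots,d_1\}$
whose $k$-th column has height $d_k$ for $1\le k<n$. For such $t$ and
$1\le k\le n$ put
\begin{equation}\label{N}
 N_k(i)=\sum_{j=1}^{d_k}\chi(i\ge\lt+t_{j,k}).
\end{equation}

\begin{definition}[{\cite[Definition 5.5]{SS}}]\label{def}
The set $\RC^\ell(\la;R)$ consists of the $(\nu,J)\in\RC(\la;R)$ with the
following two properties.
\begin{enumerate}
\item No string is longer than $\ell$.
\item For some $t\in\CST(\la')$ one has
$x_i^{(k)}\le P_i^{(k)}-N_k(i)+N_{k+1}(i)$ for all $1\le k<n$ and $i\ge1$.
Here $x_i^{(k)}$ is the largest label on a part $i$ of $\nu^{(k)}$, or $0$ if
there is no such part.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem 5.7]{SS}}]\label{main}
If $\la_1-\la_n\le\ell$, then
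\begin{equation*}
 K^\ell_{\la R}(q)=\sum_{(\nu,J)\in\RC^\ell(\la;R)}q^{c(\nu,J)}.
\end{equation*}
\end{theorem}

In \cite{SS} the rectangles are also assumed to be restricted of level $\ell$.
We do not need this hypothesis.

\begin{rem}\label{height n}
A rectangle of height $n$ has a crystal with one element and does not enter
\eqref{vac}. If its width exceeds $\la_n$, both sides of Theorem~\ref{main}
vanish. Otherwise delete it and subtract its width from each part of $\la$.
This identifies the sets summed over, and it lowers both $E$ and $c$ by the
amount by which it lowers $\|R\|$. We therefore assume from now on that
$\eta_j<n$ for all $j$.
\end{rem}

\subsection{Chains of strings}

An \emph{array} is a sequence $S=(S_1,\dots,S_{n-1})$ of finite multisets,
each consisting of the null pair $[0,0]$ and of some pairs $[i,y]$ with
$i\ge1$ and $y\in\Z$. We call $i$ the length and $y$ the colabel, and we
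ignore repetitions of the null pair. The array $S(\nu,J)$ has one pair in
$S_k$ for each string of $\nu^{(k)}$, recording its length and colabel.

A \emph{chain} in $S$ is a choice of one pair $[i_k,y_k]\in S_k$ for each
$1\le k<n$. Its weight is
\begin{align}
 w&=i_1-\sum_{k=1}^{n-2}(i_k-i_{k+1})_+-\sum_{k=1}^{n-1}y_k\label{w1}\\
  &=\sum_{k=0}^{n-1}\min\{i_k,i_{k+1}\}-\sum_{k=1}^{n-1}(i_k+y_k),
  \qquad\text{where $i_0=i_n=\infty$.}\label{w2}
\end{align}
Let $W(S)$ be the largest weight of a chain. The chain of null pairs shows
that $W(S)\ge0$. For a classically restricted path $b$ write
$S(b)=S(\Phi(b))$, where $\Phi:\PU_{\la R}\to\RC(\la;R)$ is the bijection
recalled in Section~\ref{sec bij}.

\begin{theorem}\label{level}
Every $b\in\PU_{\la R}$ satisfies $\eps_0(b)=\la_1-\la_n+W(S(b))$.
\end{theorem}

\begin{prop}\label{criterion}
Let $\la_1-\la_n\le\ell$ and $(\nu,J)\in\RC(\la;R)$. Then
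$(\nu,J)\in\RC^\ell(\la;R)$ if and only if $W(S(\nu,J))\le\lt$.
\end{prop}

\begin{ex}
We recompute \cite[Example 5.8]{SS}, in which $n=3$, $\ell=2$, $\la=(3,2,1)$
and $R=((2),(1)^4)$. Here $\lt=0$, $w=\min\{i_1,i_2\}-y_1-y_2$ and
$\nu^{(2)}=(1)$. So $W\le\lt$ says that $\nu^{(1)}$ and $\nu^{(2)}$ do not
both contain a singular string. There are two possibilities for $\nu^{(1)}$.
If $\nu^{(1)}=(1,1,1)$, then $P_1^{(1)}=0$ and $P_1^{(2)}=1$, and the string
of $\nu^{(2)}$ must have colabel $1$. If $\nu^{(1)}=(2,1)$, then
$P_2^{(1)}=1$, $P_1^{(1)}=2$ and $P_1^{(2)}=0$, and the colabels on
$\nu^{(1)}$ must be $(1,2)$ or $(1,1)$. Thus $K^2_{\la R}(q)=q^2+q^3+q^4$.
\end{ex}

\section{Proof of Theorem \ref{main}}\label{sec proof}

\subsection{The bijection from paths to rigged configurations}\label{sec bij}

The following is all that we need to know about the bijection.

\begin{theorem}[\cite{KSS}]\label{bij}
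There are bijections $\Phi:\PU_{\la R}\to\RC(\la;R)$, one for each $\la$ and
$R$, with the following properties. Let $b=b_L\otimes b'\in\PU_{\la R}$.
\begin{enumerate}
\item Suppose $\mu_L>1$. Let $v$ be the first column of $b_L$ and $v'$ the
remaining tableau. Then $\Phi(v\otimes v'\otimes b')$ has the same strings and
labels as $\Phi(b)$.
\item Suppose $b_L$ is a column of height $h$ with largest letter $r$, and let
$b^-$ be the path obtained by deleting this letter. Put $a_{h-1}=1$. For
$k=h,h+1,\dots$, as long as possible, select in the $k$-th partition of
$\Phi(b)$ a shortest singular string of length at least $a_{k-1}$, and call
its length $a_k$. Then strings are selected exactly for $h\le k<r$. One
obtains $\Phi(b^-)$ by shortening each selected string by one, making it
singular for the new vacancy numbers, and keeping all other labels.
\item $\Phi(\sigma_p b)=\Phi(b)$ for $1\le p<L$.
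\item $c(\Phi(b))=E(b)$.
\end{enumerate}
\end{theorem}

In \cite{KSS} the bijection is formulated for Littlewood--Richardson tableaux,
which are the recording tableaux of the paths. Rules (1) and (2) are its
recursive definition in the path form of \cite[Section 4]{DS}. In the notation
used there, (1) is $\mathrm{ls}$, and (2) is $\mathrm{lb}$ followed by
$\mathrm{lh}$; the strings of length one added by $\mathrm{lb}$ are removed
again at once. Property (3) is \cite[Lemma 8.5]{KSS}. Property (4) is
\cite[Theorems 7.1 and 9.1]{KSS} combined with \cite[Theorem 23]{Sh}. For (3)
and (4) in the language of paths see also \cite{OSS}, where (4) appears as the
equality of the intrinsic energy with the cocharge computed from the colabels.

Theorem~\ref{level} and Proposition~\ref{criterion} show that
$\eps_0(b)\le\ell$ if and only if $\Phi(b)\in\RC^\ell(\la;R)$. By \eqref{K}
and property (4), this gives Theorem~\ref{main}. It also gives the bijective
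refinement \cite[Theorem 8.2]{SS}. We prove Theorem~\ref{level} in
Sections~\ref{sec red}--\ref{sec col} and Proposition~\ref{criterion} in
Section~\ref{sec tab}.

\subsection{Reduction to single columns}\label{sec red}

Let $u_{h,s}$ be the tableau of height $h$ and width $s$ whose $i$-th row is
filled with the letter $i$. By \eqref{tensor}, the rightmost factor of a
classically restricted path has this form.

\begin{lemma}\label{split}
Let $b=b'\otimes u_{h,s}\in\PU_{\la R}$. Then
$\widehat b=b'\otimes u_{h,1}^{\otimes s}$ is classically restricted of
content $\la$, and $\eps_0(\widehat b)=\eps_0(b)$ and $S(\widehat b)=S(b)$.
\end{lemma}

\begin{proof}
The elements $u_{h,s}$ and $u_{h,1}^{\otimes s}$ have the same content. Both
have $\eps_i=0$ for $i\ne0$, and both have $\phi_0=0$ because they contain no
letter $n$. So they have the same $\eps_i$ and $\phi_i$ for all $i$, and
\eqref{tensor} gives $\eps_i(\widehat b)=\eps_i(b)$ for all $i$.

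Let $\widehat R$ arise from $R$ by cutting $R_1$ into columns. This preserves
\eqref{size} and decreases no vacancy number, so some element of
$\RC(\la;\widehat R)$ has the array $S(b)$. Let $z$ be its preimage under
$\Phi$. Apply rules (1) and (2) to both $b$ and $z$ until their $L-1$ leftmost
factors are used up. At each step the selected strings, the deleted letter and
the changes in the vacancy numbers depend only on the current array and the
shape of the leftmost factor. Hence the two arrays remain equal and the same
letters are deleted. Therefore $z=b'\otimes z'$, where $z'$ is a product of
$s$ columns of height $h$ with content $(s^h)$. This forces $z=\widehat b$.
\end{proof}

Local isomorphisms preserve $\eps_0(b)$, and they preserve $S(b)$ by
property~(3). We may thus move any rectangle of width greater than one to the
right end, split it by Lemma~\ref{split}, and repeat. So it is enough to prove
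Theorem~\ref{level} when all rectangles are single columns.

\subsection{Shortening one string}

Let $S$ be an array in which the least colabel in $S_k$ is $-1$, and select a
pair $[a,-1]\in S_k$ with $a$ minimal. Define the array $e_k^*S$ as follows.
\begin{itemize}
\item Replace the selected pair by $[a-1,0]$.
\item Add $2$ to the colabel of every other pair of length at least $a$ in
$S_k$.
\item Subtract $1$ from the colabel of every pair of length at least $a$ in
$S_{k-1}$ and in $S_{k+1}$, where these exist.
\end{itemize}

\begin{lemma}\label{local}
$W(e_k^*S)=W(S)-\chi(k=1)-\chi(k=n-1)$.
\end{lemma}

\begin{proof}
Fix all members of a chain except the $k$-th, and let $p\le p'$ be the numbers
$i_{k-1},i_{k+1}\in\N\cup\{\infty\}$ in increasing order. By \eqref{w2}, a
$k$-th member $[j,y]$ contributes $g(j)-y$ to the weight, where
\begin{equation*}
 g(j)=\min\{p,j\}+\min\{p',j\}-j=
 \begin{cases}
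  j&\text{if $j\le p$,}\\
  p&\text{if $p\le j\le p'$,}\\
  p+p'-j&\text{if $p'\le j$.}
 \end{cases}
\end{equation*}
Let $M$ and $M'$ be the largest contribution before and after applying
$e_k^*$. We claim that
\begin{equation}\label{M}
 M-M'=\chi(p\ge a)+\chi(p'\ge a).
\end{equation}
Note that the pairs of $S_k$ shorter than $a$ have nonnegative colabels.

If $a\le p$, the selected pair contributes $a+1$ before and $a-1$ after. The
pairs shorter than $a$ contribute at most $a-1$ and may be ignored. All other
contributions drop by $2$, so $M-M'=2$.

If $p<a\le p'$, then $g(a)=g(a-1)=p$ is the maximum of $g$. The selected pair
has the least colabel both before and after. So $M=p+1$ and $M'=p$.

If $p'<a$, the selected pair contributes $g(a)+1=g(a-1)$ both before and
after. No other pair of length at least $a$ contributes more at either time,
and the shorter pairs do not change. So $M=M'$, and \eqref{M} is proved.

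The rest of the weight increases by one for each fixed member in $S_{k\pm1}$
of length at least $a$. This cancels the loss \eqref{M}, except for a term
coming from $i_0=\infty$ when $k=1$ and a term coming from $i_n=\infty$ when
$k=n-1$. Now maximize over the fixed members.
\end{proof}

For $1\le h<n$ let $D_hS$ be the array obtained by subtracting $1$ from the
colabels of all non-null pairs in $S_h$, and let $D_0S=S$.

\begin{lemma}\label{factor}
In the situation of rule {\rm(2)} of Theorem~\ref{bij},
\begin{equation*}
 D_{h-1}S(b^-)=e^*_{r-1}\cdots e^*_{h+1}e^*_h\,D_hS(b).
\end{equation*}
\end{lemma}

\begin{proof}
The arrays $D_hS(b)$ and $D_{h-1}S(b^-)$ record the colabels of $\Phi(b)$ and
$\Phi(b^-)$ computed with the leftmost factor omitted from \eqref{vac}.
Shorten the selected strings one at a time, for $k=h,\dots,r-1$. Shortening a
part $a$ of $\nu^{(k)}$ lowers $Q_i(\nu^{(k)})$ by $\chi(i\ge a)$. So the
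colabels of the other strings change as in the definition of $e_k^*$.

When step $k$ is reached, the colabels in the $k$-th component are those of
$S(b)$ lowered by $\chi(i\ge a_{k-1})$. This is due to $D_h$ if $k=h$, and to
the previous step otherwise. Hence the least colabel is $-1$, and it occurs
exactly on the singular strings of $\Phi(b)$ of length at least $a_{k-1}$. So
$e_k^*$ selects the same string as rule (2). The new pair $[a_k-1,0]$ is not
altered later, since $a_{k+1}\ge a_k$. It agrees with the corresponding pair
of $D_{h-1}S(b^-)$, since the shortened string is singular and $k\ne h-1$.
\end{proof}

\subsection{Proof of the single column case}\label{sec col}

Put $Z(b)=\Delta(b)+W(S(b))$. We must show that $\eps_0=Z$ on classically
restricted products of columns. Both functions vanish on the empty path. Let
$b=v\otimes b'$, where $v$ is a column with letters $r_1<\dots<r_h$. It
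suffices to show that
\begin{equation}\label{rec}
 \eps_0(b)=\max\{\eps_0(b'),\Delta(b)\}\qquad\text{and}\qquad
 Z(b)=\max\{Z(b'),\Delta(b)\}.
\end{equation}

By \eqref{tensor} and \eqref{Delta},
$\eps_0(b)=\max\{\eps_0(b'),\eps_0(v)+\Delta(b')\}$. If $v$ contains $1$ but
not $n$, then $\eps_0(v)+\Delta(b')=\Delta(b)$. Otherwise $\eps_0(v)=0$ and
$\Delta(b)\le\Delta(b')\le\eps_0(b')$. The first equation in \eqref{rec}
follows in both cases.

For the second, apply Lemma~\ref{factor} to the letters $r_h,\dots,r_1$ in
turn. This leads from $D_hS(b)$ to $S(b')$, and the letter $r_j$ uses $e_k^*$
once for each $j\le k<r_j$. So $e_1^*$ is used $\chi(r_1>1)$ times and
$e_{n-1}^*$ is used $\chi(r_h=n)$ times. Lemma~\ref{local} gives
\begin{equation*}
 W(S(b'))=W(D_hS(b))-\chi(r_1>1)-\chi(r_h=n).
\end{equation*}
Adding $\Delta(b')=\Delta(b)-\chi(r_1=1)+\chi(r_h=n)$, we obtain
\begin{equation}\label{Z}
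 Z(b')=\Delta(b)+W(D_hS(b))-1.
\end{equation}
The colabels of $S(b)$ are nonnegative, so by \eqref{w1} every chain in $S(b)$
has $w\le i_1-\sum_{k<h}(i_k-i_{k+1})=i_h$. Thus the chains whose $h$-th
member is null have largest weight $0$. The operator $D_h$ keeps their weights
and raises the weight of every other chain by one. Therefore
$W(S(b))=\max\{W(D_hS(b))-1,\,0\}$. With \eqref{Z} this is the second equation
in \eqref{rec}, and Theorem~\ref{level} is proved.\qed

\subsection{Proof of Proposition \ref{criterion}}\label{sec tab}

Write $S=S(\nu,J)$ and $W=W(S)$. Call $F:\N\to\N$ a \emph{ramp} if $F(0)=0$
and $F(i+1)-F(i)\in\{0,1\}$ for all $i$. A ramp satisfies
\begin{equation}\label{ramp}
 F(i)\le(i-j)_++F(j)\qquad\text{for all $i,j\in\N$.}
\end{equation}
Formula \eqref{N} identifies $\CST(\la')$ with the set of sequences of ramps
such that
\begin{equation}\label{tab}
 N_1\ge\dots\ge N_n=0,\qquad N_k(\lt)=0,\qquad
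 N_k(i)=d_k\ \text{ for $i\ge\ell$.}
\end{equation}
Indeed, the $k$-th column of $t$ lists the jumps of $N_k$ shifted by $\lt$,
and the inequalities $N_k\ge N_{k+1}$ say that the rows of $t$ weakly
increase. Condition~(2) of Definition~\ref{def} becomes
\begin{align}
 N_k(i)-N_{k+1}(i)&\le y&&\text{for all $[i,y]\in S_k$,}\label{A}\\
 N_k(i)-N_{k+1}(i)&\le P_i^{(k)}&&\text{for all $i\in\N$,}\label{B}
\end{align}
for $1\le k<n$.

\subsection*{Proof of the forward direction}

Let $(\nu,J)\in\RC^\ell(\la;R)$ and take a chain of weight $w$. Using
\eqref{A} and \eqref{ramp} alternately, we find
\begin{equation*}
 N_1(i_1)\le y_1+(i_1-i_2)_++y_2+\dots+(i_{n-2}-i_{n-1})_++y_{n-1}=i_1-w.
\end{equation*}
Since $i_1\le\ell$, it follows that
$d_1=N_1(\ell)\le\ell-i_1+N_1(i_1)\le\ell-w$. Hence $W\le\lt$.

\subsection*{Proof of the reverse direction}

Assume $W\le\lt$.

\smallskip\noindent\emph{Step 1: the lengths.}
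Let $[m_k,z_k]$ be a longest pair in $S_k$, and put $m_0=m_n=0$. For
$i\ge m_k$ the term $Q_i(\nu^{(k)})$ of \eqref{vac} is constant, and the other
terms are nondecreasing. Since $|\rho|-Q_i(\rho)\ge(\rho_1-i)_+$ for any
partition $\rho$, \eqref{large} gives
\begin{equation}\label{tail}
 P_i^{(k)}+(m_{k-1}-i)_++(m_{k+1}-i)_+\le\la_k-\la_{k+1}
 \qquad\text{for $i\ge m_k$.}
\end{equation}
In particular, as $z_k\le P_{m_k}^{(k)}$,
\begin{equation}\label{top}
 z_k+(m_{k-1}-m_k)_++(m_{k+1}-m_k)_+\le\la_k-\la_{k+1}.
\end{equation}
Let $w$ be the weight of the chain formed by the pairs $[m_k,z_k]$. We have
$m_k\le m_1+\sum_{j=1}^{n-2}(m_{j+1}-m_j)_+$ for every $k$. So \eqref{w1} and
the sum of the inequalities \eqref{top} give
\begin{equation*}
 m_k-w\le\sum_{j=1}^{n-2}|m_j-m_{j+1}|+\sum_{j=1}^{n-1}z_j\le d_1 .
\end{equation*}
Thus $m_k\le d_1+W\le\ell$, which is condition (1) of Definition~\ref{def}.

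\smallskip\noindent\emph{Step 2: a solution of \eqref{A}.}
Put $G_n=0$, and for $k=n-1,\dots,1$ define
\begin{equation}\label{G}
 G_k(i)=\min_{[j,y]\in S_k}\bigl\{(i-j)_++y+G_{k+1}(j)\bigr\}.
\end{equation}
Each $G_k$ is a ramp, and $G_k\ge G_{k+1}$ by \eqref{ramp}. So the functions
$F_k=\min\{G_k,d_k\}$ are ramps with $F_1\ge\dots\ge F_n=0$.

Choosing $[m_k,z_k]$ in \eqref{G} and using \eqref{top} shows, by descending
induction on $k$, that $G_k(m_{k-1})\le d_k$. Hence $F_{k+1}(j)=G_{k+1}(j)$
for $j\le m_k$. For $[j,y]\in S_k$ it follows that
$F_k(j)\le G_k(j)\le y+F_{k+1}(j)$. So the $F_k$ satisfy \eqref{A}.

\smallskip\noindent\emph{Step 3: the $F_k$ satisfy \eqref{B}.}
Fix $k$ and put $U(i)=P_i^{(k)}+F_{k+1}(i)$. We need $F_k(i)\le U(i)$. This
holds by Step 2 if $i$ is the length of a pair $[i,y]\in S_k$, because
$y\le P_i^{(k)}$. It holds for large $i$, where $F_{k+1}(i)=d_{k+1}$ and so
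$U(i)=d_k$. Any other $i$ therefore lies strictly between two integers $a<a'$
at which the inequality holds, with no part of $\nu^{(k)}$ strictly between
them.

On $[a,a']$ the term $Q_i(\nu^{(k)})$ is affine in $i$. So $P_i^{(k)}$ is an
affine function plus a sum of concave functions $\min\{i,j\}$, including one
for each part $j$ of $\nu^{(k+1)}$. The function $F_{k+1}$ is a minimum of a
constant and of functions $(i-j)_++\text{const}$, where $j$ is zero or a part
of $\nu^{(k+1)}$. Since $\min\{i,j\}+(i-j)_+=i$, the function $U$ is a minimum
of concave functions on $[a,a']$, hence concave there.

If $U(i)>U(i-1)$, all increments of $U$ from $a$ to $i$ are at least $1$, and
\begin{equation*}
 U(i)\ge U(a)+i-a\ge F_k(a)+i-a\ge F_k(i).
\end{equation*}
Otherwise $U$ is nonincreasing on $[i,a']$, and
$U(i)\ge U(a')\ge F_k(a')\ge F_k(i)$.

\smallskip\noindent\emph{Step 4: the tableau.}
Unfolding \eqref{G} shows that $G_1(\ell)$ is the minimum of
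$(\ell-i_1)_++i_1-w$ over all chains. So $G_1(\ell)\ge\ell-W\ge d_1$, that is,
$F_1(\ell)=d_1$. By Step 3, Step 1 and \eqref{tail},
\begin{equation*}
 F_k(\ell)-F_{k+1}(\ell)\le P_\ell^{(k)}\le d_k-d_{k+1}.
\end{equation*}
Since $F_{k+1}\le d_{k+1}$, induction gives $F_k(\ell)=d_k$ for all $k$. Now
set
\begin{equation*}
 N_k(i)=\min\{F_k(i),\,(i-\lt)_+\}.
\end{equation*}
These ramps satisfy \eqref{tab}, so they come from a tableau in $\CST(\la')$.
They inherit \eqref{A} and \eqref{B}, because $F_k\ge F_{k+1}$ implies
$N_k-N_{k+1}\le F_k-F_{k+1}$. This proves Proposition~\ref{criterion}, and
with it Theorem~\ref{main}.\qed

\end{document}
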